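\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Ver}{\mathcal{V}}
\newcommand{\Hor}{\mathcal{H}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\title[Positive curvature on orthogonal planes]{Positive curvature on orthogonal planes for homogeneous fiber bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be any closed manifold of dimension $m\geq2$, and let $F$ be a positively curved homogeneous space of dimension at least $m$. We show that every $F$-bundle over $B$ with isometric structure group has a metric for which any $m$ mutually orthogonal planes have positive total sectional curvature. The planes may be weighted, with any prescribed bound on the ratio of the weights. This applies to every product of two spheres of dimensions at least two. For $m=2$, it gives positive biorthogonal curvature on $S^2\times S^q$, $T^2\times S^q$, and all linear $S^q$-bundles over closed surfaces, for all $q\geq2$. In dimensions at most seven, the surface cannot be replaced by a $3$-torus.
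\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a Riemannian manifold, and fix an integer $1\leq p\leq n/2$ and a number $0<\varepsilon\leq1$. We write $\sec^\perp_{p,\varepsilon}>0$ if
\begin{equation}\label{eq:def}
t_1\sec_g(\sigma_1)+\dots+t_p\sec_g(\sigma_p)>0
\end{equation}
whenever $\sigma_1,\dots,\sigma_p$ are mutually orthogonal planes tangent at one point and $t_1,\dots,t_p\in[\varepsilon,1]$. When $\varepsilon=1$, we simply write $\sec^\perp_p>0$. Thus $\sec^\perp_1>0$ is positive sectional curvature, and $\sec^\perp_2>0$ is \emph{positive biorthogonal curvature}. By averaging, these conditions weaken as $p$ grows, and all of them imply positive scalar curvature. They strengthen as $\varepsilon$ decreases, and allowing all but one of the weights to vanish would give $\sec>0$.

A Riemannian product whose smaller factor has dimension $m$ contains $m$ mutually orthogonal flat planes at every point, each with one direction in each factor. So $\sec^\perp_m>0$ fails on it, however the factors are scaled. Motivated by the Hopf problem, Bettiol~\cite{bettiol} removed this degeneracy on $S^2\times S^2$, and observed that his first step, a Cheeger deformation, does not carry over to higher-dimensional spheres. Our main result removes it for all pairs of spheres of dimensions at least two. In fact, the smaller factor can be arbitrary, and the product can be twisted.

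\begin{thmA}
Let $(B,g_B)$ be a closed connected Riemannian manifold of dimension $m\geq2$. Let $(F,g_F)$ be a closed connected Riemannian manifold with $\sec>0$ and $\dim F\geq m$, on which a compact Lie group $\G$ acts transitively by isometries. Let $\pi\colon M\to B$ be a bundle with fiber $F$ and structure group $\G$. Then, for every $\varepsilon\in(0,1]$, there is a metric on $M$ with $\sec^\perp_{m,\varepsilon}>0$ for which $\pi$ is a Riemannian submersion onto $(B,g_B)$. If $\Ric_{g_B}>0$, this metric can be chosen to have $\Ric>0$ as well.
\end{thmA}

In particular, for $2\leq m\leq q$, the product $S^m\times S^q$ has metrics with both $\Ric>0$ and $\sec^\perp_m>0$. Taking $m=2$, all linear $S^q$-bundles over closed surfaces, $q\geq2$, have positive biorthogonal curvature, regardless of genus or orientability. The same holds with projective spaces or any other positively curved homogeneous fibers. As $\varepsilon$ is arbitrary, we can moreover require that each negatively curved plane be outweighed, by any prescribed factor, by \emph{every} plane orthogonal to it.

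The number of planes in Theorem A cannot be lowered in general.

\begin{thmB}
Let $p=2$ and $4\leq n\leq7$, or let $p=3$ and $n=7$. If $N$ is a closed orientable manifold of dimension $n-p-1$, then $N\times T^{p+1}$ has no metric with $\sec^\perp_p>0$. In particular, for $4\leq n\leq7$ and $n-k\geq2$, the manifold $T^k\times S^{n-k}$ admits positive biorthogonal curvature if and only if $k\leq2$.
\end{thmB}

The obstruction is a short consequence of a theorem of Brendle, Hirsch and Johne~\cite{bhj}. It shows that positive biorthogonal curvature and positive scalar curvature define different classes of closed manifolds in dimensions $5$, $6$ and $7$. The corresponding question in dimension $4$ is raised in \cite[Question 1.8]{cz2}, and is not answered here.

The closest earlier result is due to Chen and Zhang~\cite{cz1}, who constructed positive biorthogonal curvature on $S^2$-bundles over closed surfaces, including $S^2\times T^2$. This corresponds to $m=2$, $F=S^2$ and $\varepsilon=1$ in Theorem A. Other four-dimensional examples are found in \cite{bettiol2,cz2}. In dimension $5$, Stupovski and Torres~\cite{st} treated closed simply-connected spin manifolds with torsion-free homology; we remove the spin hypothesis in Corollary~\ref{cor:five}.

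Positive sectional curvature itself was recently obtained on $S^2\times S^2$ by Brendle and Hung~\cite{bh}. Several further products followed, among them $S^2\times S^3$ \cite{gfl} and $S^q\times S^q$ for $q\leq7$ \cite{lp}; see \cite[Sec.~1.1]{lwx} for an account. Liu and Xu conjecture that every product of two spheres of dimensions at least two has $\sec>0$, see \cite{lp}. We do not prove this conjecture, and our construction is not claimed to give any new manifold with $\sec>0$. Theorem A establishes a weaker, averaged form of it, in all dimensions at once.

The proof has two steps. When the fibers of $\pi$ are small, the curvature of a plane spanned by a horizontal and a vertical vector has two leading terms: a square involving the curvature of the connection, and a second derivative of the fiber metric. The first is familiar from Weinstein's fat bundles~\cite{weinstein}, and the combination of the two goes back to work of Tapp~\cite{tapp} on vector bundles and sphere bundles. In the first step, we corrugate the connection, in the manner of Nash~\cite{nash}, so that its curvature sweeps rapidly through all Killing fields of $F$. We then correct the fiber metric so that, in the direction of corrugation, the square is effectively replaced by its positive mean value.

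The covariant derivative of the curvature of such a connection is huge, and this would normally ruin any curvature estimate. The second step shows that it is harmless for \eqref{eq:def}. The reason is that $m$ orthogonal planes, each containing a horizontal direction, use up the whole horizontal space. If one of them tilts towards a horizontal plane, the family must acquire vertical area, and vertical planes have very large curvature.

Sections~\ref{sec:first} and \ref{sec:second} contain these two steps. Section~\ref{sec:remarks} discusses further properties of the metrics and completes the proof of Theorem A. In Section~\ref{sec:other}, we obtain more examples by surgery and prove Theorem B.

\section{First step: corrugating the connection}\label{sec:first}

We keep the notation of Theorem A, and write $M=P\times_\G F$, where $P\to B$ is a principal $\G$-bundle. The vertical bundle $\Ver\subset TM$ inherits the metric $g_F$. An element $Z$ of the adjoint bundle $\ad P$ over $x\in B$ defines a Killing field $Z^*$ on the fiber $\pi^{-1}(x)$. By transitivity, these fields span $\Ver$ at every point of that fiber.

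\subsection{The mixed curvature function}
Let $\omega$ be a connection on $P$, with curvature $\Omega$. Each vertical vector $u$ over $x$ determines a $2$-form on $T_xB$,
\begin{equation*}
W_u(X,Y):=g_F\big(\Omega(X,Y)^*,u\big).
\end{equation*}
Up to sign, this is the inner product of $u$ with the vertical part of the bracket of horizontal lifts of $X$ and $Y$.

Let $\kappa$ be a smooth symmetric bilinear form on $\Ver$. Given $X\in T_xB$, let $\tau_s$ be the parallel transport of fibers along the geodesic $s\mapsto\exp_x(sX)$, and set
\begin{equation*}
(D^j_X\kappa)(u,u):=\frac{\dd^j}{\dd s^j}\,\kappa(\dd\tau_s\,u,\dd\tau_s\,u)\Big|_{s=0}.
\end{equation*}
Each $\tau_s$ is a $g_F$-isometry, so $D^j_Xg_F=0$ for $j\geq1$. For a function $\psi$ on $B$,
\begin{equation}\label{eq:leibniz}
D^2_X(\psi\kappa)=\hess\psi(X,X)\,\kappa+2\,\dd\psi(X)\,D_X\kappa+\psi\,D_X^2\kappa.
\end{equation}
In a local trivialization, $D_X\kappa$ involves the coefficients of $\omega$, and $D^2_X\kappa$ involves these coefficients and their first derivatives.

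For a $g_B$-unit vector $X$ and a $g_F$-unit vertical vector $u$ over the same point of $B$, define
\begin{equation}\label{eq:Q}
Q(X,u):=\tfrac14\,|\iota_XW_u|^2-\tfrac12\,(D_X^2\kappa)(u,u).
\end{equation}
We do not need $Q$ to be positive everywhere. The following is enough.

\begin{proposition}\label{prop:first}
For every $\varepsilon\in(0,1]$, one can choose $\omega$ and $\kappa$ so that
\begin{equation}\label{eq:goal}
\sum_{i=1}^m t_i\,Q(X_i,u_i)>0
\end{equation}
for all $y\in M$, all orthonormal bases $X_1,\dots,X_m$ of $T_{\pi(y)}B$, all $g_F$-unit vectors $u_1,\dots,u_m\in\Ver_y$, and all $t_1,\dots,t_m\in[\varepsilon,1]$.
\end{proposition}

\begin{proof}
Fix any connection $\omega_0$, with associated forms $W^0_u$. Choose $C_0$ such that $\frac14|\iota_XW^0_u|^2\leq C_0$ for all unit vectors $X$ and $u$. Let $f$ be a Morse function on $B$. As $f$ has finitely many critical points, there are an open neighborhood $\mathcal O$ of them and a smooth function $\phi$ on $B$ such that
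\begin{equation}\label{eq:phi}
\hess\phi\geq(C_0+1)\,g_B\quad\text{on }\mathcal O.
\end{equation}
Let $C_1$ be an upper bound for the norm of $\hess\phi$ on $B$. Choose a smooth function $\chi\colon B\to[0,1]$ that vanishes near the critical points of $f$ and equals $1$ outside $\mathcal O$. Away from the critical points, put $\nu=\dd f/|\dd f|$.

Choose finitely many smooth sections $\eta_1,\dots,\eta_L$ of $\nu^\perp\otimes\ad P\subset T^*B\otimes\ad P$, defined near the support of $\chi$, that span this bundle at each point of the support. For a vertical vector $u$, let $E_j(u)\in\nu^\perp$ be the covector $X\mapsto g_F(\eta_j(X)^*,u)$. Since $m\geq2$, the space $\nu^\perp$ is nonzero. Together with transitivity, this shows that the $E_j(u)$ cannot all vanish if $u\neq0$. By compactness, there is $c_0>0$ such that, over the support of $\chi$,
\begin{equation}\label{eq:S0}
S_0(u,u):=\tfrac12\sum_{j=1}^L|E_j(u)|^2\geq c_0\,|u|^2_{g_F}.
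\end{equation}
Now fix $a>0$ so large that
\begin{equation}\label{eq:a}
\tfrac18\,\varepsilon\,a^2c_0\geq m(C_0+C_1)+1.
\end{equation}

The only remaining parameter is a frequency $\lambda\geq1$. All error terms below are uniform on $M$, with constants that may depend on the choices already made. Expressions containing $\chi$ are extended by zero outside its support. Define
\begin{equation*}
\omega:=\omega_0+\frac{a\chi}{\lambda|\dd f|}\sum_{j=1}^L\frac{\sin(j\lambda f)}{j}\,\eta_j.
\end{equation*}
The difference $\omega-\omega_0$ is $O(\lambda^{-1})$, and its first derivatives are $O(1)$. In the curvature of $\omega$, the only new terms of order one come from differentiating the sines. Hence, for unit $u$,
\begin{equation*}
W_u=W^0_u+a\chi\,\nu\wedge E(u)+O(\lambda^{-1}),\qquad E(u):=\sum_{j=1}^L\cos(j\lambda f)\,E_j(u).
\end{equation*}
Since $E(u)\perp\nu$, we have $|\iota_X(\nu\wedge E(u))|^2\geq\nu(X)^2|E(u)|^2$. Set $b=a^2\chi^2/8$. The inequality $|y+z|^2\geq\frac12|y|^2-|z|^2$ then gives
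\begin{equation}\label{eq:square}
\tfrac14|\iota_XW_u|^2\geq b\,\nu(X)^2\,|E(u)|^2-C_0-O(\lambda^{-1}).
\end{equation}
Expanding products of cosines, we obtain
\begin{equation}\label{eq:fourier}
|E(u)|^2=S_0(u,u)+\sum_{l=1}^{2L}\cos(l\lambda f)\,S_l(u,u),
\end{equation}
where $S_0$ is as in \eqref{eq:S0}, and the $S_l$ are smooth symmetric bilinear forms on $\Ver$ that do not depend on $\lambda$.

We use $\kappa$ to cancel the oscillating terms in \eqref{eq:fourier}. Put
\begin{equation*}
\kappa:=-\frac{2b}{\lambda^2|\dd f|^2}\sum_{l=1}^{2L}\frac{\cos(l\lambda f)}{l^2}\,S_l-2\phi\,g_F.
\end{equation*}
The tensors $b\,|\dd f|^{-2}S_l$ are fixed. Their derivatives $D_X$ and $D_X^2$ are bounded independently of $\lambda$, because $\omega-\omega_0$ is bounded in $C^1$. By \eqref{eq:leibniz}, it follows that
\begin{equation*}
-\tfrac12(D^2_X\kappa)(u,u)=-b\,\nu(X)^2\sum_{l=1}^{2L}\cos(l\lambda f)\,S_l(u,u)+\hess\phi(X,X)+O(\lambda^{-1}).
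\end{equation*}
Adding this to \eqref{eq:square}, and using \eqref{eq:S0} and \eqref{eq:fourier}, we arrive at
\begin{equation}\label{eq:Qbound}
Q(X,u)\geq c_0\,b\,\nu(X)^2+\hess\phi(X,X)-C_0-O(\lambda^{-1}).
\end{equation}

Over $\mathcal O$, inequalities \eqref{eq:phi} and \eqref{eq:Qbound} give $Q\geq1-O(\lambda^{-1})$. Outside $\mathcal O$, we have $b=a^2/8$ and $\sum_i\nu(X_i)^2=1$. There, \eqref{eq:a} and \eqref{eq:Qbound} give
\begin{equation*}
\sum_{i=1}^m t_i\,Q(X_i,u_i)\geq\tfrac18\,\varepsilon\,a^2c_0-m(C_0+C_1)-O(\lambda^{-1})\geq1-O(\lambda^{-1}).
\end{equation*}
Thus \eqref{eq:goal} holds everywhere once $\lambda$ is large enough.
\end{proof}

\section{Second step: shrinking the fibers}\label{sec:second}

Fix $\omega$ and $\kappa$ as in Proposition~\ref{prop:first}, and let $\Hor\subset TM$ be the horizontal distribution of $\omega$. For small $\delta>0$, define a metric on $M$ by declaring $\Hor\perp\Ver$ and
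\begin{equation}\label{eq:metric}
g_\delta|_\Hor=\pi^*g_B,\qquad g_\delta|_\Ver=\delta^2\big(g_F+\delta^2\kappa\big).
\end{equation}
Then $\pi\colon(M,g_\delta)\to(B,g_B)$ is a Riemannian submersion. We identify horizontal vectors with their projections. From now on, constants may depend on $\omega$ and $\kappa$, and hence on $\lambda$, but not on $\delta$. Let $k_0>0$ be the minimum of the sectional curvature of $g_F$.

\subsection{The curvature tensor}
Regard the curvature tensor $R$ of $g_\delta$ as a symmetric bilinear form on $\Lambda^2TM$, with $R(Y\wedge Z,Y\wedge Z)=\sec(Y\wedge Z)$ for orthonormal $Y,Z$.

\begin{proposition}\label{prop:tensor}
There is a constant $C$ such that, for all small $\delta$, all orthonormal pairs $X,X'\in\Hor$, and all $g_\delta$-orthonormal pairs $U,V\in\Ver$, the following hold:
\begin{itemize}
\item[(i)] $\sec_{g_\delta}(U\wedge V)\geq k_0\delta^{-2}-C$;
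\item[(ii)] $|\sec_{g_\delta}(X\wedge X')-\sec_{g_B}(X\wedge X')|\leq C\delta^2$;
\item[(iii)] $|\sec_{g_\delta}(X\wedge V)-\delta^2Q(X,u)|\leq C\delta^4$, where $u=V/|V|_{g_F}$;
\item[(iv)] evaluated on $g_\delta$-unit vectors, the components of $R$ with exactly one or exactly three vertical entries are bounded by $C\delta$, and those with exactly two vertical entries are bounded by $C$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the O'Neill tensors $A$ and $T$ and the fundamental equations of a Riemannian submersion, see \cite{oneill} or \cite[Thm.~9.28]{besse}. Work in a local frame consisting of horizontal lifts $X_i$ of a $g_B$-orthonormal frame, and of vertical fields $U_a$ obtained by applying the Gram--Schmidt process for $g_\delta$ to a fixed $g_F$-orthonormal frame. The fields $\delta U_a$ depend smoothly on $\delta^2$, including at $\delta=0$.

The flows of the $X_i$ preserve $g_F$ on $\Ver$. Consequently, the Koszul formula gives
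\begin{gather*}
\langle\nabla_{X_i}X_j,X_k\rangle=O(1),\qquad\langle\nabla_{X_i}U_a,U_b\rangle=O(1),\qquad\langle\nabla_{U_a}U_b,U_c\rangle=O(\delta^{-1}),\\
\langle\nabla_{X_i}X_j,U_a\rangle=O(\delta),\qquad\langle\nabla_{U_a}X_i,X_j\rangle=O(\delta),\qquad\langle\nabla_{U_a}U_b,X_i\rangle=O(\delta^2).
\end{gather*}
Each of these coefficients is the indicated power of $\delta$ times a function that is smooth up to $\delta=0$. So differentiation along $X_i$ preserves its order, and differentiation along $U_a$ costs a factor $\delta^{-1}$. In $g_\delta$-norms, we conclude that
\begin{equation*}
A,\ \nabla_{X_i}A=O(\delta),\qquad\nabla_{U_a}A=O(1),\qquad T,\ \nabla_{X_i}T=O(\delta^2),\qquad\nabla_{U_a}T=O(\delta).
\end{equation*}

The fibers have intrinsic curvature at least $\delta^{-2}(k_0-C\delta^2)$, so (i) follows from the Gauss equation. O'Neill's formula for horizontal planes gives (ii). In the remaining fundamental equations, components with one vertical entry are sums of terms of the form $\nabla_XA$ and $A\cdot T$. Those with three vertical entries are sums of terms $\nabla_UT$. Those with two vertical entries are sums of terms $\nabla_UA$, $\nabla_XT$, $A\cdot A$ and $T\cdot T$. This proves (iv).

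For (iii), let $J(s)=\dd\tau_s\,u$ be the holonomy field along the horizontal geodesic with initial velocity $X$. It is a vertical Jacobi field with $J'=A_XJ+T_JX$, and the two summands are orthogonal. By the Jacobi equation, at $s=0$,
\begin{equation*}
|J|^2\sec_{g_\delta}(X\wedge J)=|A_XJ|^2+|T_JX|^2-\tfrac12\big(|J|^2\big)''.
\end{equation*}
The field $J$ does not depend on $\delta$, and $|J|^2=\delta^2+\delta^4\kappa(J,J)$. Therefore $(|J|^2)''=\delta^4(D_X^2\kappa)(u,u)$, while $|T_JX|^2=O(\delta^6)$. Finally, for a horizontal unit vector $Y$,
\begin{equation*}
\langle A_XJ,Y\rangle=-\tfrac12\,g_\delta\big(J,[X,Y]^\Ver\big)=\pm\tfrac12\,\delta^2\,W_u(X,Y)+O(\delta^4).
\end{equation*}
Thus $|A_XJ|^2=\frac14\delta^4|\iota_XW_u|^2+O(\delta^6)$. Dividing by $|J|^2$ and comparing with \eqref{eq:Q} proves (iii).
\end{proof}

\subsection{Horizontal and vertical area}
Consider a Euclidean space with an orthogonal splitting $\Hor\oplus\Ver$. For a plane $\sigma$, let $h(\sigma)$ and $v(\sigma)$ be the factors by which the projections of $\sigma$ to $\Hor$ and to $\Ver$ multiply area. The following elementary inequality is the reason why orthogonal planes can be handled.

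\begin{proposition}\label{prop:area}
If $\sigma_1,\dots,\sigma_p$ are mutually orthogonal planes, then
\begin{equation*}
\sum_{i=1}^p h(\sigma_i)^2\leq\sum_{i=1}^p v(\sigma_i)^2+\dim\Hor-p.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\Pi_i$ be the symmetric endomorphism of $\sigma_i$ associated to the quadratic form $Z\mapsto|Z^\Hor|^2$. Then $h(\sigma_i)^2=\det\Pi_i$ and
\begin{equation*}
v(\sigma_i)^2=\det(\operatorname{Id}-\Pi_i)=1-\operatorname{tr}\Pi_i+h(\sigma_i)^2.
\end{equation*}
Since the planes are mutually orthogonal, $\sum_i\operatorname{tr}\Pi_i$ is at most the trace of the projection onto $\Hor$, which is $\dim\Hor$.
\end{proof}

Now let $\sigma$ be a plane tangent to $(M,g_\delta)$. Diagonalizing $Z\mapsto|Z^\Hor|^2$ on $\sigma$, we get an orthonormal basis of $\sigma$ of the form
\begin{equation}\label{eq:basis}
\cos\alpha\,X+\sin\alpha\,U,\qquad\cos\beta\,X'+\sin\beta\,V,\qquad0\leq\alpha\leq\beta\leq\tfrac\pi2,
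\end{equation}
with orthonormal pairs $X,X'\in\Hor$ and $U,V\in\Ver$. A vector whose coefficient vanishes is chosen arbitrarily so as to complete its pair, which is possible since $\Hor$ and $\Ver$ have dimension at least $2$. In this notation,
\begin{equation*}
h=h(\sigma)=\cos\alpha\cos\beta,\qquad v=v(\sigma)=\sin\alpha\sin\beta.
\end{equation*}
We also set $\mu=\cos\alpha\sin\beta$ and $u=V/|V|_{g_F}$.

\begin{proposition}\label{prop:plane}
There is a constant $C$ such that, for all small $\delta$ and all planes $\sigma$,
\begin{equation}\label{eq:plane}
\sec_{g_\delta}(\sigma)\geq\frac{k_0}{2\delta^2}\,v^2+\big(\sec_{g_B}(X\wedge X')-C\delta^2\big)h^2-C\delta h+\delta^2\mu^2Q(X,u)-C\delta^4.
\end{equation}
\end{proposition}

\begin{proof}
Put $\mu'=\sin\alpha\cos\beta$. The unit bivector of $\sigma$ is
\begin{equation*}
h\,X\wedge X'+\mu\,X\wedge V+\mu'\,U\wedge X'+v\,U\wedge V.
\end{equation*}
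Note that $\mu\mu'=hv$. Since $\alpha\leq\beta$, we also have $\mu'\leq\mu$, and so $(\mu')^2\leq hv$.

Evaluate $R$ on this bivector using Proposition~\ref{prop:tensor}. The terms with coefficients $h\mu$ and $h\mu'$ have one vertical entry, and contribute at least $-C\delta h$. Those with coefficients $v\mu$ and $v\mu'$ have three, and contribute at least $-C\delta v$. Those with coefficients $hv$, $\mu\mu'$ and $(\mu')^2$ have two, and contribute at least $-Chv$. The three remaining terms are estimated by (i)--(iii). Altogether,
\begin{multline*}
\sec_{g_\delta}(\sigma)\geq(k_0\delta^{-2}-C)v^2+\big(\sec_{g_B}(X\wedge X')-C\delta^2\big)h^2+\delta^2\mu^2Q(X,u)\\
-C\big(\delta^4+\delta h+\delta v+hv\big).
\end{multline*}
To conclude, use
\begin{equation*}
Chv\leq\tfrac18k_0\delta^{-2}v^2+C'\delta^2h^2,\qquad C\delta v\leq\tfrac18k_0\delta^{-2}v^2+C'\delta^4,
\end{equation*}
and take $\delta$ so small that $C\leq\frac14k_0\delta^{-2}$.
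\end{proof}

\subsection{Positivity on orthogonal planes}
We can now prove the main assertion of Theorem A.

\begin{proposition}\label{prop:final}
For all sufficiently small $\delta>0$, the metric $g_\delta$ has $\sec^\perp_{m,\varepsilon}>0$.
\end{proposition}

\begin{proof}
Let $\sigma_1,\dots,\sigma_m$ be mutually orthogonal planes at $y\in M$, and let $t_i\in[\varepsilon,1]$. Attach the index $i$ to the quantities associated with $\sigma_i$ by \eqref{eq:basis}, and put $\rho^2=\sum_iv_i^2$, with $\rho\geq0$. Since $\dim\Hor=m$, Proposition~\ref{prop:area} gives
\begin{equation}\label{eq:hv}
\sum_{i=1}^m h_i^2\leq\rho^2.
\end{equation}
As $\sec_{g_B}$ is bounded, summing \eqref{eq:plane} and using \eqref{eq:hv} yields
\begin{equation*}
\sum_it_i\sec_{g_\delta}(\sigma_i)\geq\frac{\varepsilon k_0}{2\delta^2}\,\rho^2-C\big(\rho^2+\delta\rho+\delta^4\big)+\delta^2\sum_it_i\,\mu_i^2\,Q(X_i,u_i).
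\end{equation*}
For small $\delta$, the terms $C\rho^2$ and $C\delta\rho$ can be absorbed as in the previous proof. We obtain
\begin{equation}\label{eq:sum}
\sum_it_i\sec_{g_\delta}(\sigma_i)\geq\frac{\varepsilon k_0}{4\delta^2}\,\rho^2+\delta^2\Big(\sum_it_i\,\mu_i^2\,Q(X_i,u_i)-C\delta^2\Big).
\end{equation}

Suppose that, along a sequence $\delta\to0$, there are points, planes and weights for which the left-hand side is nonpositive. Since $Q$ is bounded, \eqref{eq:sum} forces $\rho=O(\delta^2)$. By \eqref{eq:hv}, all $v_i$ and all $h_i$ tend to zero. From $\alpha_i\leq\beta_i$, we get $\sin^2\alpha_i\leq v_i$ and $\cos^2\beta_i\leq h_i$. Hence $\alpha_i\to0$, $\beta_i\to\pi/2$, and $\mu_i\to1$. For $i\neq j$, the orthogonality of $\sigma_i$ and $\sigma_j$ implies
\begin{equation*}
\cos\alpha_i\cos\alpha_j\,|g_B(X_i,X_j)|\leq\sin\alpha_i\sin\alpha_j\longrightarrow0.
\end{equation*}
Passing to a subsequence, the points $y$ and the weights $t_i$ converge, the $u_i$ converge to $g_F$-unit vectors, and the $X_i$ converge to an orthonormal basis of a tangent space of $B$. The expression in parentheses in \eqref{eq:sum} is nonpositive along the sequence. In the limit, $\sum_it_i\,Q(X_i,u_i)\leq0$, which contradicts Proposition~\ref{prop:first}.
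\end{proof}

\section{Remarks on the construction}\label{sec:remarks}

\subsection{Ricci curvature}
By Proposition~\ref{prop:tensor}, unit vectors $X\in\Hor$ and $U\in\Ver$ satisfy
\begin{gather*}
\Ric_{g_\delta}(X,X)=\Ric_{g_B}(X,X)+O(\delta^2),\qquad\Ric_{g_\delta}(X,U)=O(\delta),\\
\Ric_{g_\delta}(U,U)\geq k_0\delta^{-2}-C.
\end{gather*}
So if $\Ric_{g_B}>0$, then $\Ric_{g_\delta}>0$ for small $\delta$. Together with Proposition~\ref{prop:final}, this completes the proof of Theorem A.

\subsection{Negative sectional curvatures}
If $\sec_{g_B}>0$, the two terms involving $h$ in \eqref{eq:plane} add up to at least $-C\delta^2$. Hence $\sec_{g_\delta}\geq-C\delta^2$, while the diameter stays bounded as $\delta\to0$. In particular, our metrics on $S^m\times S^q$ are almost nonnegatively curved.

The term $-C\delta h$ in \eqref{eq:plane} is what separates this construction from one of positive sectional curvature. It contains the covariant derivative of $\Omega$, which grows with $\lambda$. For a single plane, nothing prevents $h$ from being of order $\delta$, and then this term competes with $\delta^2Q$. For $m$ orthogonal planes with nonpositive weighted sum, \eqref{eq:hv} and \eqref{eq:sum} force $h=O(\delta^2)$, and the term drops out.

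\subsection{The Bochner technique}
Let $e_1,\dots,e_n$ be an orthonormal basis. On the decomposable $p$-form $e^1\wedge\dots\wedge e^p$, the curvature term in the Weitzenb\"ock formula equals $\sum_{i\leq p<a}\sec(e_i\wedge e_a)$. This is a positive multiple of the average of $\sum_{i\leq p}\sec(e_i\wedge e_{a(i)})$ over all injective maps $a\colon\{1,\dots,p\}\to\{p+1,\dots,n\}$. It is therefore positive if $\sec^\perp_p>0$.

Thus, for every closed orientable $B^m$ with $2\leq m\leq q$, the manifold $B\times S^q$ has a metric whose Weitzenb\"ock term is positive on all nonzero decomposable $m$-forms, although $b_m(B\times S^q)\neq0$. For such a metric, no nonzero harmonic $m$-form is decomposable at every point.

\section{Other manifolds, and an obstruction}\label{sec:other}

\subsection{Surgery}
We recall a theorem of Hoelzel~\cite{hoelzel}. Let $\mathcal C$ be an open convex $\mathsf O(n)$-invariant cone of algebraic curvature operators that contains the curvature operator of $S^{c-1}\times\R^{n-c+1}$, where $3\leq c\leq n$. Then the existence of a metric with curvature in $\mathcal C$ is preserved by surgeries of codimension $c$.

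\begin{proposition}\label{prop:surgery}
For $2\leq p\leq n/2$, the class of closed $n$-manifolds that admit $\sec^\perp_{p,\varepsilon}>0$ is closed under surgeries on spheres of dimension $d\leq p-2$. In particular, it is closed under connected sums.
\end{proposition}

\begin{proof}
Condition \eqref{eq:def} defines an open convex invariant cone. On $S^{n-d-1}\times\R^{d+1}$, let $\Ver$ and $\Hor$ be tangent to the first and second factors, so that $\sec(\sigma)=v(\sigma)^2$. Since $\dim\Hor\leq p-1$, Proposition~\ref{prop:area} shows that $\sum_i\sec(\sigma_i)\geq1$ for any $p$ mutually orthogonal planes. All summands are nonnegative, so \eqref{eq:def} holds, and Hoelzel's theorem applies with $c=n-d$.
\end{proof}

\begin{corollary}\label{cor:five}
Every closed simply-connected $5$-manifold with torsion-free homology admits metrics with $\sec^\perp_{2,\varepsilon}>0$, for every $\varepsilon\in(0,1]$.
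\end{corollary}

\begin{proof}
By the classification of Smale~\cite{smale} and Barden~\cite{barden}, such a manifold is diffeomorphic to $S^5$ or to a connected sum of linear $S^3$-bundles over $S^2$. Apply Theorem A and Proposition~\ref{prop:surgery}.
\end{proof}

\subsection{Toral factors}
Following Brendle, Hirsch and Johne~\cite{bhj}, a metric has \emph{positive $k$-intermediate curvature} if
\begin{equation*}
\mathcal C_k:=\sum_{i=1}^k\sum_{j=i+1}^n\sec(e_i\wedge e_j)>0
\end{equation*}
for every orthonormal basis $e_1,\dots,e_n$ of every tangent space. They proved that, if $n\leq7$, $1\leq k\leq n-1$, and $N^{n-k}$ is closed and orientable, then $N\times T^k$ has no such metric.

\begin{proof}[Proof of Theorem B]
Assume $\sec^\perp_p>0$, and fix an orthonormal basis. Let $I=\{1,\dots,p+1\}$, and let $J$ be the set of the remaining $r=n-p-1$ indices. In the cases under consideration, $r\geq p(p-1)/2\geq p-1$. Denote by $K_{\mathrm{in}}$ the average of $\sec(e_i\wedge e_{i'})$ over distinct $i,i'\in I$, and by $K_{\mathrm{mix}}$ the average of $\sec(e_i\wedge e_j)$ over $i\in I$ and $j\in J$.

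Pair two indices of $I$ with each other, and pair the other $p-1$ indices of $I$ with distinct indices of $J$. This produces $p$ mutually orthogonal planes. Averaging over all such choices gives
\begin{equation*}
K_{\mathrm{in}}+(p-1)K_{\mathrm{mix}}>0.
\end{equation*}
If $r\geq p$, we can also pair $p$ indices of $I$ with distinct indices of $J$, and averaging gives $K_{\mathrm{mix}}>0$. Now
\begin{align*}
\mathcal C_{p+1}&=\tbinom{p+1}{2}K_{\mathrm{in}}+(p+1)\,r\,K_{\mathrm{mix}}\\
&=\tbinom{p+1}{2}\big(K_{\mathrm{in}}+(p-1)K_{\mathrm{mix}}\big)+(p+1)\big(r-\tfrac{p(p-1)}2\big)K_{\mathrm{mix}}.
\end{align*}
The last term vanishes if $(p,n)$ is $(2,4)$ or $(3,7)$. In the other cases, $p=2$ and $r\geq2$, so it is positive. Hence $\mathcal C_{p+1}>0$, which is impossible on $N\times T^{p+1}$ by \cite{bhj}.

For the final assertion, the case $k\geq3$ follows by taking $N=T^{k-3}\times S^{n-k}$. The case $k=2$ is contained in Theorem A. For $k=0,1$, the standard metrics have positive biorthogonal curvature; for $k=1$, this is the computation in Proposition~\ref{prop:surgery} with $d=0$.
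\end{proof}

The restriction $n\leq7$ is inherited from \cite{bhj}. We do not know whether $T^3\times S^{n-3}$ admits positive biorthogonal curvature for some $n\geq8$.

\end{document}
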